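# Adaptation to smoothness and margin in support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The support of a $\beta$-Hölder density on $\mathbb R^d$ with margin exponent $\gamma$ is to be recovered in the measure of symmetric difference. The minimax rate is shown to be $n^{-\gamma\beta/(\beta+d)}$ for every $\beta>0$, without logarithmic factor, and a plug-in rule attains it. The main result characterizes the families of polynomial rates that a single estimator can attain when $(\beta,\gamma)$ is unknown. Adaptation to either parameter alone is free, and so is adaptation along the curve $\gamma\beta=1$. Joint adaptation has a polynomial price, determined by one explicit exponent for each pair of classes. In particular, no estimator attains any fixed positive power of the minimax rate over all classes. The obstruction is a birthday phenomenon in regions of low density. An estimator which counts sparsely occupied cells, and collisions within them, shows that there is no other.

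## 1. Introduction

Recovering the support of a distribution is one of the oldest problems of nonparametric set estimation. Devroye and Wise (1980) studied the union of small balls around the observations. Minimax theory was then developed under geometric assumptions on the boundary by Korostelev and Tsybakov (1993), Härdle, Park and Tsybakov (1995) and Tsybakov (1997); see also Biau, Cadre and Pelletier (2008).

A second line of work, going back to Polonik (1995) and Cuevas and Fraiman (1997), imposes no shape. The difficulty is described by the Hölder exponent $\beta$ of the density and by a margin exponent $\gamma$, which limits the volume of the region where the density is positive but small. In this framework, Patschkowski and Rohde (2016) proved the lower bound
$$n^{-\gamma\beta/(\beta+d)}.$$
For $\beta\le2$ they attained it up to the factor $(\log n)^{2\gamma}$, by thresholding a density estimator which adapts to lowest density regions. Their Remark 4.6 asks whether the rate is optimal for $\beta>2$ and whether a plug-in rule can attain it. A more basic question also remains. Their density estimator is adaptive, but their support estimator is not, since its threshold depends on $\beta$. Can the support be recovered at the optimal rate when the parameters are unknown?

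Related problems suggest a positive answer. In classification, adaptation to margin and complexity costs at most logarithmic factors [Tsybakov and van de Geer (2005), Lecué (2007)]. The same holds for level sets and frontiers under geometric assumptions [Singh, Scott and Nowak (2009), Jirak, Meister and Reiß (2014)].

In this article we settle both questions. The above rate is minimax for all $\beta$, without logarithms, and is attained by a plug-in rule. Adaptation, however, fails in general. For $\theta=(\beta,\gamma)$ and $\theta'=(\beta',\gamma')$ put
$$v(\theta,\theta')=\frac{\gamma'}{1+\gamma'}\cdot\frac{2\beta(1+\gamma)}{2\beta+\gamma\beta+d}.\tag{1.1}$$
We prove that rates $n^{-a(\theta)+o(1)}$, with $a$ continuous on a compact parameter set, are attained by a single estimator if and only if
$$a(\theta)\le\frac{\gamma\beta}{\beta+d},\qquad\text{and}\qquad a(\theta)\wedge a(\theta')\le v(\theta,\theta')\ \text{ whenever }\gamma\beta'\le1 .$$
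For example, in dimension one the parameters $(1/4,1/2)$ and $(2,1/5)$ have minimax rates $n^{-1/10}$ and $n^{-2/15}$, but no estimator improves on $n^{-1/13}$ for both.

Several ingredients are classical. The nonadaptive estimator is that of Devroye and Wise (1980), whose histogram version appears in Singh, Scott and Nowak (2009). Counting rarely observed cells goes back to Good (1953). Collision statistics and birthday bounds come from uniformity testing [Goldreich and Ron (2000), Paninski (2008)]. The final selection step is of the type introduced by Goldenshluger and Lepski (2011). Our lower bound is a constrained risk inequality in the spirit of Brown and Low (1996), and polynomial costs of adaptation are known for linear functionals [Cai and Low (2005)]. The new contributions are the obstruction behind (1.1) and a test of the margin condition which shows that it is the only one.

Section 2 fixes the notation. Section 3 treats known parameters. Section 4 contains the new lower bound, the adaptive estimator and the characterization of attainable rates. The proofs are given in Section 5.

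## 2. Preliminaries and notation

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d. with continuous density $p$ on $\mathbb R^d$ and support $\Gamma_p=\overline{\{p>0\}}$. With $\lambda$ denoting Lebesgue measure, the loss is $d_\Delta(G,G')=\lambda(G\,\Delta\, G')$.

Let $\lfloor\beta\rfloor$ be the largest integer strictly smaller than $\beta$. The Hölder class $\mathscr H(\beta,L)$ consists of the $\lfloor\beta\rfloor$ times continuously differentiable functions $f$ whose Taylor polynomials $P_y$ of degree $\lfloor\beta\rfloor$ satisfy
$$|f(x)-P_y(x)|\le L\|x-y\|^\beta\qquad\text{for all }x,y\in\mathbb R^d.$$
For $\theta=(\beta,\gamma)$, let $\mathscr P(\theta)$ be the set of densities in $\mathscr H(\beta,L)$ which satisfy the margin condition
$$\lambda\big(\{x\in\Gamma_p:\ p(x)\le\varepsilon\}\big)\le\kappa\varepsilon^\gamma\qquad\text{for all }\varepsilon>0.\tag{2.1}$$
In particular $\lambda(\Gamma_p)\le\kappa+1$. Only $\gamma\beta\le1$ is of interest [Patschkowski and Rohde (2016), Lemma 4.2]. We fix $L,\kappa$ and an arbitrarily large compact range
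$$\mathcal R=\{(\beta,\gamma):\ \beta\ge\beta_*,\ \gamma\ge\gamma_*,\ \gamma\beta\le1\},\qquad\beta_*,\gamma_*>0,$$
and write
$$R_n(\hat\Gamma,\theta)=\sup_{p\in\mathscr P(\theta)}\mathbb E_p\,d_\Delta(\hat\Gamma,\Gamma_p),\qquad a^*(\theta)=\frac{\gamma\beta}{\beta+d},\qquad r_n(\theta)=n^{-a^*(\theta)}.$$
Constants $c$ are positive, may change between occurrences, and depend only on $d,\beta_*,\gamma_*,L,\kappa$ unless stated otherwise. The lower bounds require $\kappa\ge\kappa_0(d,\beta_*,\gamma_*,L)$, which we assume from now on. The upper bounds hold for every $\kappa$.

**Remark 2.1.** Up to the values of the constants, these are the classes of Patschkowski and Rohde (2016). They require (2.1) for small $\varepsilon$ only, which is equivalent after enlarging $\kappa$. They also impose a complexity condition: for small $\varepsilon$, the support splits into parts $\Gamma_1,\Gamma_2$ such that $\Gamma_2$ and the outer $\varepsilon$-shell of $\Gamma_1$ have volume $O(\varepsilon^{\gamma\beta})$. This holds automatically. Take $\Gamma_2=\{x\in\Gamma_p:\operatorname{dist}(x,\Gamma_p^c)\le\varepsilon\}$. It contains the shell of $\Gamma_1$, and $\lambda(\Gamma_2)\le\kappa(L\varepsilon^\beta)^\gamma$ by Lemma 5.1(i).

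Let $\mathcal Q_j$, $j\ge0$, be the partition of $\mathbb R^d$ into dyadic cubes of side $2^{-j}$. Let $D_j$ be the union of the cubes of $\mathcal Q_j$ which contain an observation, so that $D_{j+1}\subset D_j$. The number
$$\varepsilon_j=2^{jd}/n$$
is the density level at which such a cube contains one observation on average. Finally, put
$$J(\theta)=\Big\lceil\frac{\log_2n}{\beta+d}\Big\rceil .$$
The conditions $j\ge J(\theta)$, $\ 2^{-j\beta}\le\varepsilon_j$ and $\varepsilon_j\ge n^{-\beta/(\beta+d)}$ are equivalent, and $\varepsilon_{J(\theta)}^\gamma\le c\,r_n(\theta)$.

## 3. Minimax-optimal plug-in rules for arbitrary smoothness

Let $K\ge0$ be a compactly supported kernel which is positive near the origin, and let $\hat p_{n,h}$ be the associated kernel density estimator.

**Theorem 3.1 (Minimax rate).** *Let $\theta\in\mathcal R$. Every estimator satisfies $R_n(\hat\Gamma,\theta)\ge c\,r_n(\theta)$. Conversely, both $\hat\Gamma=D_{J(\theta)}$ and the plug-in rule*
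$$\hat\Gamma=\overline{\{\hat p_{n,h}>0\}},\qquad h=n^{-1/(\beta+d)},$$
*satisfy $R_n(\hat\Gamma,\theta)\le c\,r_n(\theta)$, where in the second case $c$ also depends on $K$.*

The lower bound is Theorem 4.4 of Patschkowski and Rohde (2016). We include a short proof for completeness. The upper bound needs neither an offset nor a kernel of higher order.

**Remark 3.2.** Optimal support recovery is compatible with accurate density estimation. Given any density estimator $\tilde p$, put $\hat p=(\tilde p\vee n^{-1})\mathbf 1_{D_{J(\theta)}}$. Then $\{\hat p>0\}=D_{J(\theta)}$ is minimax optimal, and
$$|\hat p(t)-p(t)|\le|\tilde p(t)-p(t)|+n^{-1}+p(t)\mathbf 1\{t\notin D_{J(\theta)}\}.$$
By (5.1) below, $\mathbb P(t\notin D_{J(\theta)})\le\exp(1-p(t)/(A\varepsilon_{J(\theta)}))$. Hence the last term has $L_r$-norm $O(n^{-\beta/(\beta+d)})$ for every $r\ge1$, uniformly in $t$. This is below the fastest pointwise rate in Theorem 3.3 of Patschkowski and Rohde (2016).

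## 4. New lower risk bound, adaptation to smoothness and margin

### 4.1. New lower risk bound

Put
$$g=\frac\gamma{1+\gamma},\qquad\xi=\frac{\beta(1+\gamma)}{\beta+d}\in(0,1],$$
and define $g',\xi'$ from $\theta'$ in the same way. Then $a^*(\theta)=g\xi$ and $v(\theta,\theta')=2g'\xi/(1+\xi)$.

**Definition 4.1 (Conflict).** The ordered pair $(\theta,\theta')$ is *conflicting* if $\gamma\beta'\le1$ and $v(\theta,\theta')<a^*(\theta)\wedge a^*(\theta')$. Equivalently,
$$\gamma\beta'\le1,\qquad g'<g\,\frac{1+\xi}2,\qquad\xi'>\frac{2\xi}{1+\xi}.$$

These inequalities force $\gamma'<\gamma$ and $\xi<\xi'\le1$, hence $\beta<\beta'$. Thus $\theta'$ describes the smoother densities, and $\theta$ those with the stronger margin condition.

**Theorem 4.2 (New lower risk bound).** *Let $\theta,\theta'\in\mathcal R$ form a conflicting pair and $v=v(\theta,\theta')$. For all sufficiently large $n$, every estimator and every $\Lambda\in[1,\log n]$ satisfy*
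$$R_n(\hat\Gamma,\theta')+e^{\Lambda}R_n(\hat\Gamma,\theta)\ \ge\ \frac14\Big(\frac\Lambda{n^2}\Big)^{v/2}.\tag{4.1}$$

The idea of the construction is as follows. The class $\mathscr P(\theta')$ allows a flat region of volume $V$ at level $V^{1/\gamma'}$, which carries mass $m=V^{1+1/\gamma'}$. The class $\mathscr P(\theta)$ allows the same mass to sit on randomly placed bumps of height $u$ and width $u^{1/\beta}$, provided $m=u^{1+\gamma}$. The bumps fill a vanishing fraction of the region, so the two supports differ by about $V$. Yet the samples look alike until two observations hit the same bump. The expected number of such collisions is of order $n^2u^{2+\gamma+d/\beta}$. Setting it equal to $\Lambda$ gives $V=(\Lambda/n^2)^{v/2}$.

### 4.2. Adaptation to smoothness and margin

Let $\Theta_0\subset\mathcal R$ be the range of adaptation and let $\rho:\Theta_0\to(0,\infty)$ be a family of target rates, which may depend on $n$.

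*Construction of the adaptive estimator.* For $0\le j,k\le\bar j:=\lceil2\log_2n\rceil$, define two counts:

- $S_j$ is the number of cubes of $\mathcal Q_j$ containing exactly one or exactly two observations.
- $C_{j,k}$ is the number of cubes of $\mathcal Q_j$ containing exactly two observations, both in the same cube of $\mathcal Q_{j\vee k}$.

For $\theta\in\mathcal R$ put
$$w=\Big(\frac{\log n}{n^2}\Big)^{1/(2\beta+\gamma\beta+d)},\qquad u=w^\beta,\qquad k=\lceil\log_2(1/w)\rceil,\qquad z_j=128A^2(\varepsilon_j\vee u),\tag{4.2}$$
where $A$ is the constant of Lemma 5.1. Note that $k\le\bar j$. We call $\theta$ *accepted* if
$$S_j\le c_1\big(nz_j^{1+\gamma}+\log n\big)+16A\,\frac{\varepsilon_k}{z_j}\,C_{j,k}\qquad\text{for all }0\le j\le\bar j.\tag{4.3}$$
In words, there may be more sparsely occupied cubes than the margin condition suggests only if collisions show that the mass within them is concentrated.

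Let $\mathcal A$ be the set of accepted $\theta\in\Theta_0$, and put
$$B(\theta)=\sup_{\tilde\theta\in\mathcal A}\Big[\lambda\big(D_{J(\theta)}\setminus D_{J(\tilde\theta)}\big)-c_2\rho(\tilde\theta)\Big]_+.$$
The constants $c_1,c_2$ are specified in Section 5. Choose $\hat\theta\in\mathcal A$ with
$$B(\hat\theta)+c_2\rho(\hat\theta)\le2\inf_{\theta\in\mathcal A}\{B(\theta)+c_2\rho(\theta)\},\tag{4.4}$$
and set $\hat\Gamma_n=D_{J(\hat\theta)}$. If $\mathcal A$ is empty, set $\hat\Gamma_n=\varnothing$. The choice can be made measurably, because it depends on finitely many statistics with countable ranges. The estimator is again a plug-in rule, namely the positivity set of a histogram with data-driven resolution.

*Performance of the adaptive estimator.* Define
$$m_n(\theta)=\Big(\frac{\log n}{n^2}\Big)^{\xi/(1+\xi)}+\frac{\log n}n,\qquad V_n(\theta,\theta')=m_n(\theta)^{g'}\wedge n^{-\gamma'\beta/(\beta+d)}.$$
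The first summand of $m_n(\theta)$ equals $u^{1+\gamma}$. Since $\xi\le1$, we have
$$V_n(\theta,\theta')\le2n^{-v(\theta,\theta')}\log n.\tag{4.5}$$

**Theorem 4.3 (New upper bound).** *There are constants $c_0$ and $c$ with the following property. Suppose that, for all $\theta,\theta'\in\Theta_0$,*
$$\rho(\theta)\ge r_n(\theta),\qquad\text{and}\qquad\rho(\theta)\vee\rho(\theta')\ge V_n(\theta,\theta')\ \text{ whenever }\gamma\beta'\le1+\frac{c_0}{\log n}.\tag{4.6}$$
*Then $R_n(\hat\Gamma_n,\theta)\le c\,\rho(\theta)$ for all $\theta\in\Theta_0$.*

### 4.3. The attainable rates

Call $a:\Theta_0\to(0,\infty)$ *attainable* if one sequence of estimators satisfies $R_n(\hat\Gamma_n,\theta)\le n^{-a(\theta)+o(1)}$ for every $\theta\in\Theta_0$.

**Theorem 4.4 (Characterization of attainable rates).** *Let $\Theta_0\subset\mathcal R$ be compact and let $a$ be continuous. Then $a$ is attainable if and only if*

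*(i) $a(\theta)\le a^*(\theta)$ for all $\theta\in\Theta_0$, and*

*(ii) $a(\theta)\wedge a(\theta')\le v(\theta,\theta')$ for all $\theta,\theta'\in\Theta_0$ with $\gamma\beta'\le1$.*

*If (i) holds and all inequalities in (ii) are strict, then one sequence of estimators satisfies $R_n(\hat\Gamma_n,\theta)=O(n^{-a(\theta)})$ uniformly over $\Theta_0$.*

In particular, the minimax exponent $a^*$ is attainable exactly when $\Theta_0$ contains no conflicting pair. In the following cases more can be said.

**Corollary 4.5.**

*(i) (Free adaptation.) Let $\Theta_0$ be the intersection of $\mathcal R$ with a line $\gamma=\mathrm{const}$, a line $\beta=\mathrm{const}$, or the curve $\gamma\beta=1$. Then one estimator satisfies $R_n(\hat\Gamma_n,\theta)\le c\,r_n(\theta)$ for all $\theta\in\Theta_0$.*

*(ii) (Exact price.) Let $(\theta,\theta')$ be conflicting. Among estimators with $R_n(\hat\Gamma_n,\theta)=O(r_n(\theta))$, the best possible order of $R_n(\hat\Gamma_n,\theta')$ is exactly $(\log n/n^2)^{v(\theta,\theta')/2}$.*

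*(iii) (No universal power.) Let $\tau\in(0,1]$, and let $\mathcal R$ contain $\theta=(\tau/9,1)$ and $\theta'=(1,\tau/9)$. No estimator has both $R_n(\hat\Gamma_n,\theta)=O(r_n(\theta)^\tau)$ and $R_n(\hat\Gamma_n,\theta')=O(r_n(\theta')^\tau)$.*

**Remark 4.6.** The constants in (4.3) and (4.4) use upper bounds for $L$ and $\kappa$. The exponents of Theorem 4.4 do not require this knowledge. Indeed, the proof shows that the estimator built for $L=\kappa=i$ has risk at most $n^{-a(\theta)+1/i}$ for all $\theta\in\Theta_0$ and $n\ge n_i$, and one may let $i$ grow slowly with $n$.

One logarithmic factor is not determined here. If in Corollary 4.5(ii) minimaxity is required at $\theta'$ instead, our bounds place the best risk at $\theta$ between the orders $n^{-v}$ and $n^{-v}(\log n)^{v/2}$.

## 5. Lemmas 5.1–5.6, proofs of the theorems

For a dyadic cube $Q$ put $\mu_Q=n\int_Qp$. If $Q\in\mathcal Q_j$, the average of $p$ over $Q$ is $\mu_Q\varepsilon_j$. Let $\mu_j(x)=\mu_Q$ for $x\in Q\in\mathcal Q_j$, and define
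$$Z_j=\lambda(\Gamma_p\setminus D_j),\qquad F_j=\int_{\Gamma_p}e^{-\mu_j(x)}\,dx.$$
Both are nondecreasing in $j$, and $\mathbb EZ_j\le F_j$. Further, let
$$s_j=\sum_{Q\in\mathcal Q_j}\Big(\mu_Q+\frac{\mu_Q^2}2\Big)e^{-\mu_Q},\qquad\chi_{j,k}=\sum_{Q\in\mathcal Q_j}e^{-\mu_Q}\sum_{q\in\mathcal Q_{j\vee k},\,q\subset Q}\frac{\mu_q^2}2.$$
These are the means of $S_j$ and $C_{j,k}$ when the sample is replaced by a Poisson process with intensity $np$. They are finite.

**Lemma 5.1.** *There is a constant $A\ge1$ such that the following hold for all $\theta\in\mathcal R$ and $p\in\mathscr P(\theta)$.*

*(i) $p(x)\le L\operatorname{dist}(x,\Gamma_p^c)^\beta$ for all $x$.*

*(ii) If $Q\in\mathcal Q_j$ and $Q'$ is $Q$ or one of its dyadic children, then*
$$\sup_Qp\le A\Big(\frac1{\lambda(Q')}\int_{Q'}p+2^{-j\beta}\Big).$$

*(iii) For $z>0$, $\ \int_{\Gamma_p}e^{-p/z}\le cz^\gamma$ and $\int pe^{-p/z}\le cz^{1+\gamma}$.*

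*(iv) For $0<\delta\le1$, $\ \lambda(\{x\in\Gamma_p:\operatorname{dist}(x,\Gamma_p^c)\le\delta\})\ge c\delta$.*

*Proof.* (i) The Taylor polynomial of $p$ at any $y\notin\Gamma_p$ is zero.

(ii) For $y\in Q$ we have $|p-P_y|\le c2^{-j\beta}$ on $Q$. The degree of $P_y$ is less than $1/\gamma_*$. Equivalence of norms on polynomials and scaling give $\sup_Q|P_y|\le c\lambda(Q')^{-1}\int_{Q'}|P_y|$. As $p\ge0$, the claim follows.

(iii) The first integral equals $\int_0^\infty\lambda(\Gamma_p\cap\{p\le zt\})e^{-t}dt$, so (2.1) applies. For the second, use $pe^{-p/z}\le2ze^{-p/(2z)}$.

(iv) By (ii) with $j=0$ we have $p\le2A$, so $\lambda(\Gamma_p)\ge1/(2A)$. Let $U=\{x:\operatorname{dist}(x,\Gamma_p^c)>\delta\}$. If $U$ is empty, we are done. Otherwise its $\delta$-neighbourhood lies in $\Gamma_p$, and the Brunn–Minkowski inequality gives $\lambda(\Gamma_p)^{1/d}-\lambda(U)^{1/d}\ge c\delta$. Hence $\lambda(\Gamma_p)-\lambda(U)\ge c\delta\lambda(\Gamma_p)^{1-1/d}$. ∎

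Let $j\ge J(\theta)$, so that $2^{-j\beta}\le\varepsilon_j$. For $Q\in\mathcal Q_j$ with child $Q'$, part (ii) yields
$$\sup_Qp\le A\varepsilon_j(\mu_Q+1),\qquad\mu_Q\le A(2^d\mu_{Q'}+1).\tag{5.1}$$
The first inequality gives $\mu_j(x)\ge p(x)/(A\varepsilon_j)-1$. By part (iii),
$$F_j\le c\,\varepsilon_j^\gamma\qquad\text{for }j\ge J(\theta).\tag{5.2}$$

**Lemma 5.2.** *Let $p\in\mathscr P(\theta)$.*

*(i) If $b\ge2^{-jd}$, then $\mathbb E\exp(Z_j/b)\le\exp((e-1)F_j/b)$.*

*(ii) If $J(\theta)\le i<j$, then $F_j\le c\big(F_i+\sum_{l=i+1}^j2^{-ld}s_l\big)$.*

*Proof.* (i) For $Q\in\mathcal Q_j$ put $\alpha_Q=e^{\lambda(Q\cap\Gamma_p)/b}-1\le(e-1)\lambda(Q\cap\Gamma_p)/b$. Any finite family of these cubes contains no observation with probability at most $\prod e^{-\mu_Q}$. Expanding the product, we obtain
$$\mathbb Ee^{Z_j/b}=\mathbb E\prod_Q\big(1+\alpha_Q\mathbf 1\{Q\text{ empty}\}\big)\le\prod_Q\big(1+\alpha_Qe^{-\mu_Q}\big)\le e^{(e-1)F_j/b}.$$

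(ii) Fix $x$ and distinguish three cases.

- If $\mu_i(x)<2A$, then $e^{-\mu_j(x)}\le e^{2A}e^{-\mu_i(x)}$.
- If $\mu_j(x)\ge2A$, then $e^{-\mu_j(x)}\le\mu_j(x)e^{-\mu_j(x)}$.
- Otherwise there is $l\in(i,j]$ with $\mu_{l-1}(x)\ge2A>\mu_l(x)$. By (5.1), $\mu_l(x)\ge2^{-d}$, so $e^{-\mu_j(x)}\le1\le2^de^{2A}\mu_l(x)e^{-\mu_l(x)}$.

Integrate over $\Gamma_p$ and use $\int\mu_le^{-\mu_l}\le2^{-ld}s_l$. ∎

**Lemma 5.3.** *Let $\Omega$ be the event that*
$$Y\le2y+8\log n\qquad\text{and}\qquad y\le2Y+8\log n$$
*for all pairs $(Y,y)=(S_j,s_j)$ and $(Y,y)=(C_{j,k},\chi_{j,k})$ with $0\le j,k\le\bar j$. Then $\mathbb P(\Omega^c)\le cn^{-3}$.*

*Proof.* In the Poisson model, $Y$ is a sum of independent Bernoulli variables with mean $y$. Thus $\mathbb Ee^{\pm Y}\le\exp((e^{\pm1}-1)y)$. Markov's inequality gives $\mathbb P(Y\ge2y+t)\le e^{-t}$ and $\mathbb P(y\ge2Y+t)\le e^{-t/2}$. Each of the $O(\log^2n)$ inequalities therefore fails with probability at most $n^{-4}$. The sample is obtained by conditioning the process on having $n$ points, an event of probability at least $1/(e\sqrt n)$. ∎

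The next lemma is the core of the upper bound. Under $\theta$, an excess of sparsely occupied cubes forces collisions. Under $\theta'$, collisions are rare.

**Lemma 5.4.** *Let $\theta,\theta'\in\mathcal R$, and let $u,k,z_j$ be defined from $\theta$ by (4.2).*

*(i) If $p\in\mathscr P(\theta)$, then for all $j\ge0$,*
$$s_j\le c\,nz_j^{1+\gamma}+4A\frac{\varepsilon_k}{z_j}\chi_{j,k}.$$

*(ii) If $p\in\mathscr P(\theta')$ and $j\ge J(\theta')$, then $\chi_{j,k}\le A(\varepsilon_j/\varepsilon_k)s_j$.*

*Proof.* (i) For $Q\in\mathcal Q_j$ put $z_Q=z_j(1+\mu_Q)$. Split $\mu_Q=\mu_Q^-+\mu_Q^+$, where $\mu_Q^-=n\int_Qp\mathbf 1\{p\le z_Q\}$. Then
$$s_j\le\sum_Q(1+\mu_Q)e^{-\mu_Q}(\mu_Q^-+\mu_Q^+).$$
On $Q\cap\{p\le z_Q\}$ we have
$$(1+\mu_Q)e^{-\mu_Q}\le2e^{-(1+\mu_Q)/2}\le2e^{-p/(2z_j)}.$$
By Lemma 5.1(iii), the terms $\mu_Q^-$ contribute at most $cnz_j^{1+\gamma}$.

For the terms $\mu_Q^+$, note that $2^{-k\beta}\le u$. If $k\le j$, Lemma 5.1(ii) gives $\sup_Qp\le A(\mu_Q\varepsilon_j+u)\le z_Q$, so $\mu_Q^+=0$. If $k>j$, consider a cube $q\in\mathcal Q_k$, $q\subset Q$, which meets $\{p>z_Q\}$. The same lemma gives
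$$z_Q<A(\mu_q\varepsilon_k+u)\le A\mu_q\varepsilon_k+z_Q/2,$$
so $\mu_q\ge z_Q/(2A\varepsilon_k)$. Summing over these cubes,
$$\mu_Q^+\le\frac{2A\varepsilon_k}{z_j(1+\mu_Q)}\sum_{q\in\mathcal Q_k,\,q\subset Q}\mu_q^2.$$
Hence the terms $\mu_Q^+$ contribute at most $4A(\varepsilon_k/z_j)\chi_{j,k}$.

(ii) If $k\le j$, then $\chi_{j,k}\le s_j$ and $\varepsilon_j\ge\varepsilon_k$. If $k>j$, then (5.1) gives $\mu_q\le A(\varepsilon_j/\varepsilon_k)(\mu_Q+1)$ for $q\in\mathcal Q_k$, $q\subset Q$. Therefore
$$\sum_{q\subset Q}\frac{\mu_q^2}2\le A\frac{\varepsilon_j}{\varepsilon_k}\Big(\mu_Q+\frac{\mu_Q^2}2\Big).\qquad∎$$

**Lemma 5.5.** *For $c_1$ large enough, there are constants $c_0$ and $c_3\ge1$ with the following property. Let $\theta'\in\mathcal R$ and $p\in\mathscr P(\theta')$. On $\Omega$, the parameter $\theta'$ is accepted, and every accepted $\theta$ satisfies*
$$F_{J(\theta)}\le c_3\big(r_n(\theta)\vee r_n(\theta')\vee V_n(\theta,\theta')\big),\tag{5.3}$$
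$$\gamma\beta'\le1+c_0/\log n.\tag{5.4}$$

*Proof.* For any $\theta$, the quantities (4.2) satisfy $n^2u^{2+\gamma}w^d=\log n$ and $\varepsilon_k\le2^d/(nw^d)$. As $z_j\ge u$, this gives
$$\frac{\varepsilon_k}{z_j}\log n\le2^dnz_j^{1+\gamma}.\tag{5.5}$$

*The true parameter is accepted.* Take $\theta=\theta'$. On $\Omega$, Lemma 5.4(i) gives
$$S_j\le2cnz_j^{1+\gamma}+8A\frac{\varepsilon_k}{z_j}(2C_{j,k}+8\log n)+8\log n.$$
By (5.5), this implies (4.3) for a suitable constant $c_1$, which we now fix.

*Proof of (5.3).* Let $\theta$ be accepted and $J(\theta')\le j\le\bar j$. We combine the definition of $\Omega$, (4.3), (5.5) and Lemma 5.4(ii):
$$s_j\le c\big(nz_j^{1+\gamma}+\log n\big)+64A\frac{\varepsilon_k}{z_j}\chi_{j,k}\le c\big(nz_j^{1+\gamma}+\log n\big)+64A^2\frac{\varepsilon_j}{z_j}s_j.$$
The last term is at most $s_j/2$. Writing $m=m_n(\theta)$, we conclude that
$$2^{-jd}s_j=\frac{s_j}{n\varepsilon_j}\le c\Big(\varepsilon_j^\gamma+\frac m{\varepsilon_j}\Big).\tag{5.6}$$
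Let $i$ be the smallest index with $i\ge J(\theta')$ and $\varepsilon_i\ge m^{1/(1+\gamma')}$. By (5.2),
$$F_i\le c\varepsilon_i^{\gamma'}\le c\big(r_n(\theta')+m^{g'}\big).$$
For $j\le i$ we have $F_j\le F_i$. For $i<j\le\bar j$, insert (5.6) into Lemma 5.2(ii). Both resulting sums are geometric, and $m/\varepsilon_i\le m^{g'}$. Hence
$$F_j\le c\big(r_n(\theta')+m^{g'}+\varepsilon_j^\gamma\big)\qquad\text{for all }j\le\bar j.\tag{5.7}$$
In addition, (5.2) at the index $J(\theta)\vee J(\theta')$ gives
$$F_{J(\theta)}\le c\big(r_n(\theta')+n^{-\gamma'\beta/(\beta+d)}\big).$$
Together with (5.7) at $j=J(\theta)$, this proves (5.3).

*Proof of (5.4).* By compactness of $\mathcal R$, there is a constant $0<t\le\beta_*/(\beta_*+d)$ such that $r_n(\theta')+m^{g'}\le cn^{-t\gamma}$ for all $\theta,\theta'\in\mathcal R$. Let $j$ be the smallest index with $\varepsilon_j\ge n^{-t}$. Then $J(\theta')\le j\le\bar j$, and (5.7) gives $F_j\le cn^{-t\gamma}$.

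Put $\delta=n^{-t/\beta'}$, so that $\delta\ge n^{-1/(\beta'+d)}\ge2^{-j}$. Suppose $\operatorname{dist}(x,\Gamma_p^c)\le\delta$. By Lemma 5.1(i), $p\le c\delta^{\beta'}\le c\varepsilon_j$ on the cube of $\mathcal Q_j$ containing $x$, so $\mu_j(x)\le c$. Lemma 5.1(iv) now yields $F_j\ge cn^{-t/\beta'}$. Comparing the two bounds gives $n^{t(\gamma-1/\beta')}\le c$, which implies (5.4). ∎

The lower bounds use a partition of unity which vanishes at a prescribed order. In the next lemma, the constants depend only on $d$ and $\mathcal R$.

**Lemma 5.6.** *Let $(\beta,\gamma)\in\mathcal R$. There is a function $\psi:\mathbb R^d\to[0,1]$, positive exactly on $\{\|x\|<\sqrt d\}$, such that*
$$\sum_{i\in\mathbb Z^d}\psi(\cdot-i)=1,\qquad\int\psi=1,\qquad\lambda(0<\psi\le\tau)\le c\tau^\gamma\quad\text{for all }\tau>0.$$
*For every finite $I\subset\mathbb Z^d$, the function $\Psi_I=\sum_{i\in I}\psi(\cdot-i)$ lies in $\mathscr H(b,c)$ for all $b\in[\beta_*,1/\gamma]$. If $I=\mathbb Z^d\cap[-t,t]^d$ with $t\ge1$, then for $\tau<1$,*
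$$\lambda(0<\Psi_I\le\tau)+\lambda(0<1-\Psi_I\le\tau)\le c\,t^{d-1}\tau^\gamma.\tag{5.8}$$

*Proof.* Let $\varphi(x)=(1-\|x\|^2/d)_+^{1/\gamma}$ and $\psi=\varphi/\sum_i\varphi(\cdot-i)$. The denominator is periodic, bounded, and at least $(3/4)^{1/\gamma}$. This gives the first three properties.

Numerator and denominator have bounded derivatives up to order $\lfloor1/\gamma\rfloor$, and those of top order are Hölder continuous with exponent $1/\gamma-\lfloor1/\gamma\rfloor$. The same is then true of $\psi$. Since the translates have bounded overlap, it is true of $\Psi_I$ uniformly in $I$. This gives the Hölder bounds.

A point $x$ in either set of (5.8) satisfies $0<\psi(x-i)\le\tau$ for some $i$ within distance $2\sqrt d$ of both $I$ and $\mathbb Z^d\setminus I$. There are at most $ct^{d-1}$ such $i$. ∎

Three observations will be used in both lower bounds.

First, $\alpha\Psi_I(\cdot/w)\in\mathscr H(b,c\alpha w^{-b})$ for $\alpha,w>0$.

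Second, for nonnegative functions, the set $\{0<f_1+f_2\le\tau\}$ is contained in $\{0<f_1\le\tau\}\cup\{0<f_2\le\tau\}$. The boundaries of all positivity sets below lie in finitely many spheres. Hence it suffices to verify (2.1) on $\{0<f\le\tau\}$, for each summand $f$ separately.

Third, the density $p_0=R^{-d}\psi((\cdot-x_0)/R)$ lies in $\mathscr H(b,L/2)$ for all $b\in[\beta_*,1/\gamma]$ if $R=R(d,\mathcal R,L)$ is large. It satisfies the margin condition with every exponent in $[\gamma_*,\gamma]$. A multiple of $p_0$ with weight in $[1/2,1]$, placed away from the rest of the construction, will carry the remaining mass.

Below, $\eta\le1/4$ is a small constant depending on $d,\mathcal R,L$. All margin constants that arise depend only on $d,\mathcal R,L$, and they determine $\kappa_0$.

**Proof of Theorem 3.1.** *Upper bound.* Put $h=n^{-1/(\beta+d)}$. Both estimators contain $D_{J(\theta)+j_0}$ for a constant $j_0$, and both are contained in the union of the closed balls of radius $ch$ around the observations. By (5.2),
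$$\mathbb E\lambda(\Gamma_p\setminus\hat\Gamma)\le F_{J(\theta)+j_0}\le c\,r_n(\theta).$$
If the ball around $X_i$ meets $\Gamma_p^c$, then $p(X_i)\le ch^\beta$ by Lemma 5.1(i). By (2.1), this has probability at most $ch^{\beta(1+\gamma)}$. Thus
$$\mathbb E\lambda(\hat\Gamma\setminus\Gamma_p)\le c\,nh^dh^{\beta(1+\gamma)}=c\,r_n(\theta).$$

*Lower bound.* Let $N=\lceil h^{\gamma\beta-d}\rceil$. Take $2N$ disjoint balls of radius $\sqrt d\,h$ with centres $x_{i,0},x_{i,1}$, $i\le N$. For $\omega\in\{0,1\}^N$ put
$$p_\omega=\Big(1-\frac{\eta N}n\Big)p_0+\eta h^\beta\sum_{i=1}^N\psi\Big(\frac{\cdot-x_{i,\omega_i}}h\Big).$$
For small $\eta$ this density lies in $\mathscr P(\theta)$, because the sum contributes at most $cNh^d(\tau/h^\beta)^\gamma\le c\tau^\gamma$ to the margin at level $\tau$.

Suppose $\omega$ and $\omega'$ differ only in coordinate $i$. The laws of the sample then agree on the event that the $i$th pair of balls is empty, which has probability $(1-\eta/n)^n\ge3/4$. On this pair of balls, the two losses of any set add up to $ch^d$. Averaging over $\omega$ and summing over $i$ gives a risk of at least $cNh^d\ge c\,r_n(\theta)$. ∎

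**Proof of Theorem 4.2.** Put
$$w=\Big(\frac\Lambda{n^2}\Big)^{1/(2\beta+\gamma\beta+d)},\quad u=w^\beta,\quad\varepsilon=u^{(1+\gamma)/(1+\gamma')},\quad V=\varepsilon^{\gamma'},\quad\ell=V^{1/d},\quad\delta=\varepsilon^\gamma.$$
Then $V=(\Lambda/n^2)^{v/2}$, $\ \varepsilon V=u^{1+\gamma}$ and $n^2u^{2+\gamma}w^d=\Lambda$. Uniformly in $\Lambda\in[1,\log n]$, we have $\varepsilon\to0$ and
$$\frac\delta\ell\to0,\qquad\frac w\delta\to0,\qquad\frac{\Lambda u^\gamma}V\to0,\qquad nuw^d\to0.\tag{5.9}$$
The four limits are justified as follows.

- The first follows from $\gamma'<\gamma$.
- For the second, $\gamma\beta'\le1$ and $v<a^*(\theta')$ give $\delta\ge\varepsilon^{1/\beta'}\ge n^{-1/(\beta'+d)}$, while $2\beta+\gamma\beta+d<2(\beta'+d)$.
- The third follows from $u^\gamma\le\Lambda n^{-a^*(\theta)}$, $V\ge n^{-v}$ and $v<a^*(\theta)$.
- For the last, $nuw^d=\Lambda/(nu^{1+\gamma})\le\Lambda n^{2\xi/(1+\xi)-1}$ and $\xi<1$.

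From now on $n$ is large.

*The hypotheses.* Let
$$I_0=\mathbb Z^d\cap\big[-\ell/\delta-3\sqrt d,\ \ell/\delta+3\sqrt d\big]^d,\qquad I=\mathbb Z^d\cap[-\ell/w,\ell/w]^d.$$
Put $N=\lceil u^\gamma/w^d\rceil$ and $G=|I|/N$. Up to factors depending only on $d$, we have $|I|\asymp V/w^d$, $\ N\asymp u^\gamma/w^d$ and $G\asymp V/u^\gamma=u/\varepsilon$. For $T\subset I$ with $|T|=N$, define
$$f=\eta\varepsilon\,\Psi_{I_0}(\cdot/\delta),\qquad f_1=f-\eta\varepsilon\,\Psi_I(\cdot/w),\qquad f_T=\eta\varepsilon G\,\Psi_T(\cdot/w).$$
The function $f$ equals $\eta\varepsilon$ on $\{\|x\|_\infty\le\ell+2\sqrt d\,\delta\}$, and this set contains the support of $\Psi_I(\cdot/w)$. Hence $f_1\ge0$. Moreover, $f_1$ vanishes outside the shell
$$\{\ell-\sqrt d\,w\le\|x\|_\infty\le\ell+4\sqrt d\,\delta\},$$
whose volume is at most $c\delta$. Finally, $\int f_1+\int f_T=\int f\to0$. We compare the densities
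$$p=\Big(1-\int f\Big)p_0+f,\qquad q_T=\Big(1-\int f\Big)p_0+f_1+f_T.$$

*Membership in the classes.* We have
$$\varepsilon\delta^{-\beta}\le\varepsilon\delta^{-\beta'}=\varepsilon^{1-\gamma\beta'}\le1,\qquad\varepsilon w^{-\beta}\le\varepsilon Gw^{-\beta}\le c.$$
For small $\eta$, it follows that $p\in\mathscr H(\beta',L)$ and $q_T\in\mathscr H(\beta,L)$.

For $\tau<1$, (5.8) bounds both $\lambda(0<f\le\eta\varepsilon\tau)$ and $\lambda(0<f_1\le\eta\varepsilon\tau)$ by
$$c\,\ell^{d-1}(\delta+w)\tau^\gamma\le c(\varepsilon\tau)^\gamma.$$
For levels of at least $\eta\varepsilon$, use $\lambda(f>0)\le cV=c\varepsilon^{\gamma'}$ and $\lambda(f_1>0)\le c\delta=c\varepsilon^\gamma$. Thus $f$ has margin exponent $\gamma'$ and $f_1$ has margin exponent $\gamma$. Also, for all $\tau>0$,
$$\lambda(0<f_T\le\tau)\le cNw^d(\tau/u)^\gamma\le c\tau^\gamma.$$
Hence $p\in\mathscr P(\theta')$ and $q_T\in\mathscr P(\theta)$.

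*Comparison of the laws.* Let $\pi=\eta\varepsilon w^d|I|$, which is of order $\eta u^{1+\gamma}$. Under both $p$ and $q_T$, an observation can be generated as follows. With probability $1-\pi$, it is drawn from a common density. With probability $\pi$, it receives a label $i$ and is drawn from $w^{-d}\psi(\cdot/w-i)$. The label is uniform on $I$ under $p$ and uniform on $T$ under $q_T$.

Let $\mathbb P$ be the joint law of the sample and the labels under $p$. Let $\mathbb Q$ be this law under $q_T$, averaged over a uniformly chosen $T$. Let $E$ be the event that at most $4n\pi$ observations are labelled and that their labels are distinct. For small $\eta$ and large $n$, (5.9) gives
$$\frac{16(n\pi)^2}N\le c\eta^2\Lambda\le\Lambda,\qquad4n\pi\le\frac N2.$$
By Markov's inequality, a union bound and (5.9),
$$\mathbb P(E^c)\le\frac14+\frac{(n\pi)^2}{2NG}\le\frac14+\frac\Lambda G\le\frac12.$$
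A given set of $l$ distinct labels lies in $T$ with probability $\prod_{i=0}^{l-1}(N-i)/(|I|-i)$. Therefore, on $E$ and with $l$ labelled observations,
$$\frac{d\mathbb Q}{d\mathbb P}=\prod_{i=0}^{l-1}\frac{1-i/N}{1-i/|I|}\ge e^{-l^2/N}\ge e^{-\Lambda}.$$

*Conclusion.* The cube $W=[-\ell/2,\ell/2]^d$ has volume $V$ and lies in $\Gamma_p$. On the other hand, $\lambda(W\cap\Gamma_{q_T})\le cNw^d\le V/2$. With $Y=\lambda(W\cap\hat\Gamma)$, we obtain
$$d_\Delta(\hat\Gamma,\Gamma_p)\ge V-Y,\qquad d_\Delta(\hat\Gamma,\Gamma_{q_T})\ge(Y-V/2)_+.$$
The two right-hand sides are nonnegative and add up to at least $V/2$. Hence
$$R_n(\hat\Gamma,\theta')+e^\Lambda R_n(\hat\Gamma,\theta)\ge\mathbb E_{\mathbb P}\big[\{V-Y+(Y-V/2)_+\}\mathbf 1_E\big]\ge V/4.\qquad∎$$

**Proof of Theorem 4.3.** Set $c_2=4c_3$. Let $\theta'\in\Theta_0$ and $p\in\mathscr P(\theta')$, and abbreviate $\rho'=\rho(\theta')$, $J'=J(\theta')$. The loss never exceeds $n+\kappa+1$. By Lemma 5.3, the event $\Omega^c$ contributes at most $cn^{-2}\le c\rho'$ to the risk.

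On $\Omega$ we have $\theta'\in\mathcal A$. The definition of $B$ gives
$$\lambda(\hat\Gamma_n\setminus D_{J'})\le B(\hat\theta)+c_2\rho',\qquad\lambda(D_{J'}\setminus\hat\Gamma_n)\le B(\theta')+c_2\rho(\hat\theta).$$
By (4.4), it follows that
$$d_\Delta(\hat\Gamma_n,D_{J'})\le3\big(B(\theta')+c_2\rho'\big).$$
In view of Theorem 3.1, it remains to show that $\mathbb E[B(\theta')\mathbf 1_\Omega]\le c\rho'$.

Parameters with $J(\theta)\le J'$ do not contribute to $B(\theta')$, since $D_{J'}\subset D_{J(\theta)}$. On $\Omega$, Lemma 5.5 and (4.6) show that every other $\theta\in\mathcal A$ belongs to the deterministic set
$$\mathcal G=\big\{\theta\in\Theta_0:\ J(\theta)>J',\ F_{J(\theta)}\le c_3(\rho(\theta)\vee\rho')\big\}.$$
Partition $\mathcal G$ into the sets
$$\mathcal G_i=\{\theta\in\mathcal G:\ 2^i\rho'\le\rho(\theta)\vee\rho'<2^{i+1}\rho'\},\qquad i\ge0.$$
For nonempty $\mathcal G_i$, put $j_i=\max_{\mathcal G_i}J$ and $y_i=c_32^{i+1}\rho'$. Then $F_{j_i}\le y_i$. For $\theta\in\mathcal G_i$,
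$$c_2\rho(\theta)\ge2y_i-c_2\rho',\qquad\lambda(D_{J'}\setminus D_{J(\theta)})\le\lambda(D_{J'}\setminus\Gamma_p)+Z_{j_i}.$$
Consequently, on $\Omega$,
$$B(\theta')\le\lambda(D_{J'}\setminus\Gamma_p)+c_2\rho'+\sum_i(Z_{j_i}-2y_i)_+.$$
The first term has mean at most $c\rho'$ by Theorem 3.1. Since $\gamma'\beta'\le d$, we have $2^{-j_id}\le n^{-d/(\beta'+d)}\le r_n(\theta')\le\rho'$. Thus Lemma 5.2(i) applies with $b=\rho'$ and gives
$$\mathbb E(Z_{j_i}-2y_i)_+\le\rho'\,\mathbb Ee^{(Z_{j_i}-2y_i)/\rho'}\le\rho'\exp\big(-(3-e)2^{i+1}\big).$$
Summing over $i$ completes the proof. ∎

**Proof of Theorem 4.4.** Condition (i) is necessary by Theorem 3.1. If (i) holds and (ii) fails for $(\theta,\theta')$, then this pair is conflicting. Theorem 4.2 with $\Lambda=1$ shows that one of the two risks is at least $n^{-v(\theta,\theta')}/15$. Hence $a$ is not attainable.

Conversely, assume (i) and (ii), and put
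$$\zeta_n=\max\big\{a(\theta)\wedge a(\theta')-v(\theta,\theta'):\ \theta,\theta'\in\Theta_0,\ \gamma\beta'\le1+c_0/\log n\big\}.$$
By compactness and continuity, $\zeta_n$ decreases to the corresponding maximum $\zeta\le0$ over the pairs with $\gamma\beta'\le1$. By (4.5), the rates
$$\rho(\theta)=2n^{-a(\theta)+(\zeta_n)_+}\log n$$
satisfy (4.6). Theorem 4.3 shows that $a$ is attainable, uniformly over $\Theta_0$. If the inequalities in (ii) are strict, then $\zeta<0$. In that case (4.5) shows that $\rho(\theta)=n^{-a(\theta)}$ satisfies (4.6) for large $n$. ∎

**Proof of Corollary 4.5.** (i) If $\gamma=\gamma'$ or $\beta=\beta'$, then $n^{-\gamma'\beta/(\beta+d)}$ equals $r_n(\theta)$ or $r_n(\theta')$, respectively. So $\rho=r_n$ satisfies (4.6).

On the curve $\gamma\beta=1$, the condition $\gamma\beta'\le1+c_0/\log n$ implies $\gamma'\beta=\beta/\beta'\ge1-c_0/\log n$. Hence $V_n(\theta,\theta')\le e^{c_0}r_n(\theta)$, and $\rho=e^{c_0}r_n$ satisfies (4.6).

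(ii) Take $\Theta_0=\{\theta,\theta'\}$, $\rho(\theta)=r_n(\theta)$ and $\rho(\theta')=m_n(\theta)^{g'}$. Since $\xi<1$, the latter is of order $(\log n/n^2)^{v/2}$. It exceeds $r_n(\theta')$ because $v<a^*(\theta')$. Condition (4.6) holds for $(\theta,\theta')$ by definition and for the diagonal pairs as in (i). It holds for $(\theta',\theta)$ because $n^{-\gamma\beta'/(\beta'+d)}\le r_n(\theta)$. This gives the upper bound.

For the lower bound, apply (4.1) with $\Lambda=\frac12(a^*(\theta)-v)\log n$. Then $e^\Lambda R_n(\hat\Gamma_n,\theta)=o(n^{-v})$, and the claim follows.

(iii) Here $\gamma\beta'=1$, and
$$\frac v{a^*(\theta)}\le\frac{2g'}g\le4\gamma'<\tau,\qquad\frac v{a^*(\theta')}\le\frac{2\xi}{\xi'}\le8\beta<\tau.$$
The pair is therefore conflicting, and Theorem 4.2 with $\Lambda=1$ gives the claim. ∎
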